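\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{\LARGE\bf The Bit Error Rate of Maximum Likelihood Detection in Binary Input Random CDMA Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the large-system bit error rate of the maximum likelihood, or jointly optimal, detector for randomly spread CDMA with binary inputs. For every load $K/N\le 1$ and every noise level, the bit error rate converges in probability to the unique minimizer of a function given by a Parisi-type formula. The limit does not depend on the distribution of the spreading coefficients. It is strictly smaller than the value that Tanaka obtained from the replica symmetric ansatz, so his formula is an upper bound that is never attained. In overloaded systems the bit error rate concentrates on the set of minimizers of the same function, and this set is a single point at high signal to noise ratio.
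\end{abstract}

\section{Introduction}

In code division multiple access (CDMA), $K$ users share $N$ chips, and the receiver sees a noisy superposition of their signatures. The same model describes a real multiple antenna link with $K$ inputs and $N$ outputs. The usual benchmark for receivers is the maximum likelihood (ML) detector, which returns the most likely vector of transmitted bits \cite{Verdu}. It is a basic problem to find its bit error rate (BER) for random signatures in the \emph{large-system limit} $K,N\to\infty$, $K/N\to\beta$.

Tse and Verd\'u \cite{TV} treated the limit of vanishing noise. For a fixed noise level, Tanaka \cite{Tanaka} used the replica method to predict both the capacity and the BER of a family of detectors that includes ML; see also \cite{GV}. Korada and Macris \cite{KM} proved that his capacity formula is an upper bound. They singled out the matching lower bound and the conjectures on the BER as open problems.

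The capacity formula has since been proved \cite{RP,BMDK}. Those proofs use the Nishimori symmetry of the true posterior, which the ML detector does not have. Exact results are also known for receivers with a convex structure, such as the box relaxation \cite{TXH} and log-concave mismatched posteriors \cite{BCPS}. For ML itself, the closest result we know is that of Thrampoulidis, Zadik and Polyanskiy \cite{TZP}. They derived an upper bound on the BER from Gordon's inequality \cite{Gordon}, and it approaches Tanaka's prediction as the noise vanishes.

In this paper we find the limit of the ML bit error rate at every noise level when $\beta\le1$, which includes the square case $K=N$. We also prove that the limit lies strictly below Tanaka's prediction.

\subsection{Statistical Mechanics Approach}

The ML estimate is the ground state of a random spin system. Replica symmetry is expected to break in such a system, and a one-step correction for CDMA was studied non-rigorously in \cite{YUTO}. Hierarchical refinements of Gordon's bound have been proposed by Stojnic \cite{Stojnic}.

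The rigorous theory of replica symmetry breaking rests on Guerra's interpolation \cite{Guerra}, the cavity scheme of \cite{ASS} and Panchenko's ultrametricity theorem \cite{Pan}. Following Mourrat's bound for non-convex models \cite{Mourrat}, it has recently been applied to the perceptron \cite{OpenAI,CM} and to the Hopfield model \cite{CCM,ABC}. These are the works closest to our free energy formula. Our proof of that formula combines an interpolation with a cavity computation, and we claim no novelty for this strategy.

A free energy formula does not by itself give the BER. It gives the smallest residual at each distance from the transmitted vector, and one must still show that a single distance is best. The BER is not the derivative of the ground state energy in a parameter of the channel, so the usual convexity argument does not settle this even for almost every noise level. We settle it by studying the shape of the Parisi functional, without identifying the optimal order parameter.

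\subsection{Communication Setup}

The users send $x^0\in\{\pm1\}^K$ and the receiver observes
\[
y=N^{-1/2}Sx^0+\sigma n,\qquad \sigma>0 .
\]
Here $n$ is a standard Gaussian vector in $\bR^N$, and the $N\times K$ spreading matrix $S$ is known to the receiver. The objects $x^0,S,n$ are independent, and the law of $x^0$ is arbitrary.

\medskip
\noindent{\bf Assumption A.} {\it The entries of $S$ are independent, with a common fixed law that has mean $0$, variance $1$ and sub-Gaussian tails.}
\medskip

The residual of a candidate $x\in\{\pm1\}^K$ is $r(x)=y-N^{-1/2}Sx$. The ML detector returns a minimizer $\hat x$ of $\|r(x)\|$, with ties broken arbitrarily, and
\[
\mathrm{BER}=\frac1K\,\#\{i:\hat x_i\ne x_i^0\}.
\]
Let $\Sigma_k$ be the set of candidates with exactly $k$ errors. For $T>0$ put
\[
d_K(k)=\min_{x\in\Sigma_k}\frac{\|r(x)\|}{\sqrt N},\qquad
Z_k=\sum_{x\in\Sigma_k}e^{-\|r(x)\|^2/2T},\qquad
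f_K(k)=\frac TN\ln Z_k .
\]
The temperature $T$ is the noise variance postulated by the receiver, and ML corresponds to $T\to0$. The number of errors of $\hat x$ is a minimizer of the \emph{distance profile} $d_K$.

\subsection{Tanaka's formula for the ML detector}

Let $\varphi$ be the standard Gaussian density and $Q(z)=\int_z^\infty\varphi$. To an error fraction $\eps$ we attach
\[
\rho(\eps)=\sigma^2+4\beta\eps,\qquad z(\eps)=Q^{-1}(\eps).
\]
The replica symmetric prediction for the BER \cite{Tanaka,GV} solves
\begin{equation}\label{tanaka}
\eps=Q\Big(\frac1{\sqrt{\sigma^2+4\beta\eps}}\Big).
\end{equation}
We write $\eps_{RS}$ for the smallest solution. The equation can be written as $z^{-2}-4\beta Q(z)=\sigma^2$ with $z>0$. For $\beta\le1$ the left side is strictly decreasing, because $2z^3\varphi(z)<1$. The solution is then unique, and for $0<\eps\le1/2$,
\begin{equation}\label{side}
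z(\eps)\sqrt{\rho(\eps)}>1\iff\eps<\eps_{RS}.
\end{equation}
Equation \eqref{tanaka} is the stationarity condition for
\[
\Delta_{RS}(\eps)=\sqrt{\rho(\eps)}-2\beta\varphi(z(\eps)),
\]
which is Gordon's lower bound on the distance profile.

\subsection{Contributions and organization of this work}

Section \ref{sec:main} states three theorems. They concern the free energy, the distance profile and the BER, and the last is the main result. Section \ref{sec:ber} deduces it from the formula for the profile. Section \ref{sec:free} computes the free energy for Gaussian spreading. Section \ref{sec:conc} passes to general spreading and to zero temperature. Overloaded systems and approximate detectors are treated in Section \ref{sec:ext}. The appendices contain the quoted tools and three technical calculations.

\section{Main Results}\label{sec:main}

Assumption A is in force throughout, and $K/N\to\beta\in(0,\infty)$.

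\subsection{Free energy}

An \emph{order parameter} is a nonnegative, nondecreasing step function $\gamma$ on an interval $[0,p]$, $p>0$. We write $\Gamma(s)=\int_0^s\gamma$. For $F:\bR^L\to\bR$, let $\Phi$ solve the Parisi equation
\[
\partial_s\Phi+\tfrac12\big(\nabla\!\cdot\!\nabla\Phi+\gamma(s)\|\nabla\Phi\|^2\big)=0,\qquad\Phi(p,\cdot)=F,
\]
and set $\sE_\gamma F=\Phi(0,0)$. This is an iterated Gaussian integral. If $\gamma=m$ on $[s,s')$, then
\[
\Phi(s,x)=\frac1m\ln\bE\, e^{m\Phi(s',\,x+\sqrt{s'-s}\,Z)}
\]
with $Z$ standard Gaussian, and for $m=0$ one takes the plain expectation. Define
\begin{align}
W^T_\gamma(\eps)&=\inf_{h\in\bR}\Big\{\sE_\gamma\Big[T\ln2\cosh\frac{h+\cdot}T\Big]-(1-2\eps)h\Big\}-\frac{\Gamma(p)}2,\label{W}\\
R_\gamma(\rho)&=\frac12\inf_{h>0}\Big\{h\rho+\int_0^p\frac{ds}{h+\Gamma(s)}\Big\}.\label{R}
\end{align}
We write $W_\gamma$ for \eqref{W} at $T=0$, where the terminal function is $|h+\cdot|$. Legendre transforms like \eqref{W} appear in the generalized TAP functional \cite{CPS}, and \eqref{R} has the form familiar from spherical spin glasses.

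\begin{theorem}[{\bf free energy}]\label{thm:free}
Let $T>0$ and $k/K\to\eps\in(0,1)$. Then $f_K(k)$ converges in $L^2$ to
\[
\inf_{\gamma\le1/T}\cP(\gamma),\qquad
\cP(\gamma)=\beta W^T_\gamma(\eps)-R_\gamma(\rho(\eps))+\frac p2,
\]
where the infimum runs over order parameters of all lengths $p$.
\end{theorem}

\subsection{Concentration of the distance profile}

For $\eps\in[0,1]$ define
\begin{equation}\label{Delta}
\Delta(\eps)=\sup_\gamma\big\{R_\gamma(\rho(\eps))-\beta W_\gamma(\eps)\big\},
\end{equation}
where the supremum runs over order parameters on $[0,1]$. The choice $\gamma=0$ gives $R_0(\rho)=\sqrt\rho$ and $W_0(\eps)=2\varphi(z(\eps))$, and hence $\Delta_{RS}$.

\begin{theorem}[{\bf distance profile}]\label{thm:profile}
For all $\beta,\sigma>0$ the function $\Delta$ is continuous, $\Delta\ge2^{-\beta}\sqrt{\rho/e}$, and
\[
\max_{0\le k\le K}|d_K(k)-\Delta(k/K)|\to0\quad\text{in probability}.
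\]
In particular, the distance from the BER to the set of minimizers of $\Delta$ tends to zero in probability. Moreover, for each $\eps\in(0,1)$ there is a maximizing sequence $\gamma_n$ in \eqref{Delta} with
\begin{equation}\label{slope}
\liminf_{n}2R_{\gamma_n}'(\rho(\eps))\ge\Delta(\eps)/\rho(\eps).
\end{equation}
\end{theorem}

\subsection{Bit error rate}

\begin{theorem}[{\bf bit error rate of the ML detector}]\label{thm:ber}
Let $\beta\le1$ and $\sigma>0$. Then $\Delta$ has a unique minimizer $\eps_*$ on $[0,1]$, and $\mathrm{BER}\to\eps_*$ in probability and in mean. Furthermore,
\[
\eps_*<\eps_{RS}.
\]
\end{theorem}

The idea of the proof is as follows. A nonzero order parameter lowers both $R$ and $W$. We show that the loss in $R$ is a concave function of $\rho$, and that $W_\gamma$ is a concave function of $W_0$. An order parameter that is relevant in \eqref{Delta} must also do better than $\gamma=0$. These facts and \eqref{slope} reduce the problem to inequalities between a few real numbers. The inequalities exclude a minimum of $\Delta$ in $[\eps_{RS},1]$ and a local maximum in $(0,\eps_{RS})$.

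\section{Proof of the formula for the bit error rate: Theorem \ref{thm:ber}}\label{sec:ber}

\subsection{Preliminaries}

In this section all order parameters have $p=1$.

\begin{lemma}\label{lem:shape}
For every $\gamma$:
\begin{itemize}
\item[(a)] $R_\gamma(\rho)$ and $\sqrt\rho-R_\gamma(\rho)$ are both nonnegative and concave on $(0,\infty)$.
\item[(b)] $W_\gamma$ is concave and symmetric about $1/2$, and $0\le W_\gamma\le W_0$.
\item[(c)] On $[0,1/2]$, $W_\gamma$ is a concave function of $W_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Concavity and $0\le R_\gamma\le\sqrt\rho$ are clear from \eqref{R}. Put $\mu=h+\Gamma$. The minimizer $h=2R'_\gamma(\rho)$ solves $\int_0^1\mu^{-2}=\rho$. Jensen's inequality gives
\[
\frac{dh}{d\rho}=-\frac1{2\int_0^1\mu^{-3}}\ge-\frac1{2\rho^{3/2}},
\]
which says that $R_\gamma''\ge(\sqrt\rho)''$.

(b) Concavity and symmetry are clear. The control representation \eqref{control} gives
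\[
|h|\le\sE_\gamma|h+\cdot|-\Gamma(1)/2\le\bE|h+Z|.
\]
Indeed, the lower bound comes from a constant control $b=\pm1$, and the upper bound from $|b|-b^2/2\le1/2$. The bounds on $W_\gamma$ follow.

(c) This is proved in Appendix \ref{app:conc}.
\end{proof}

\begin{lemma}\label{lem:rsb}
$\Delta(\eps)>\Delta_{RS}(\eps)$ for all $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
Take $\gamma=\eta\mathbf 1_{[1-\delta,1]}$. Since $1/\mu\ge2\sqrt\rho-\rho\mu$, we have $R_\gamma\ge\sqrt\rho-\rho\eta\delta^2/4$. Now choose $h=z(\eps)$ in \eqref{W}, put $X=z+\sqrt{1-\delta}\,Z$, and let $Z'$ be an independent standard Gaussian. For fixed $\delta$, expansion in $\eta$ gives
\[
W_\gamma\le W_0-\frac\eta2\,\bE\big[\delta-\mathrm{Var}\big(|X+\sqrt\delta Z'|\;\big|\,X\big)\big]+O(\eta^2).
\]
The bracket is nonnegative, and it is at least a constant times $\delta$ when $|X|\le\sqrt\delta$. Its mean is therefore at least a constant times $\delta^{3/2}$. Choose first $\delta$ and then $\eta$ small.
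\end{proof}

\subsection{Supporting functions}

Fix $\eps\in(0,1)$ and take the sequence $\gamma_n$ of Theorem \ref{thm:profile}. Along a subsequence, $R_{\gamma_n}\to R$ and $W_{\gamma_n}\to W$ pointwise, and the limits inherit the properties in Lemma \ref{lem:shape}. The function
\[
B=R\circ\rho-\beta W
\]
satisfies $B\le\Delta$, with equality at $\eps$. We call it a \emph{supporting function} at $\eps$.

By (a), $h=2R'$ is locally Lipschitz, with $-\frac12\rho^{-3/2}\le h'\le0$. Hence $B''\ge-C$ in the sense of distributions, where $C$ depends only on $\beta$ and $\sigma$. We have $W_0'=2z$. So by (c) the right derivative of $B$ on $(0,1/2)$ is
\begin{equation}\label{Bprime}
B'_+=2\beta(h-za),\qquad a\text{ nonincreasing},\qquad a\le W/W_0 .
\end{equation}
Introduce the quantities
\[
s=z\sqrt\rho,\qquad \kappa=\frac{2\beta\varphi(z)}{\sqrt\rho},\qquad
g=\frac{\Delta-\Delta_{RS}}{\sqrt\rho},\qquad H=h\sqrt\rho,\qquad\omega=\frac W{W_0}.
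\]
The first three are continuous functions of $\eps$ that do not depend on $B$. We have $\omega\in[0,1]$, and $g>0$ by Lemma \ref{lem:rsb}.

At the point of contact, $R/\sqrt\rho=1-\kappa(1-\omega)+g$. Since $\sqrt\rho-R$ is concave and nonnegative, its derivative is at most $(\sqrt\rho-R)/\rho$. This reads $H\ge2R/\sqrt\rho-1$. Also, \eqref{slope} gives $H\ge1-\kappa+g$. Thus, at the point of contact,
\begin{equation}\label{Hlow}
H\ge\max\{1-\kappa,\;1-2\kappa(1-\omega)\}+g .
\end{equation}

The hypothesis $\beta\le1$ is used only through the following bounds for $z\ge0$, the second of which implies \eqref{side}. They are checked in Appendix \ref{app:num}.
\begin{equation}\label{num}
\beta z\varphi\le0.242,\qquad 2\beta z^3\varphi\le0.926,\qquad
4\beta z(3+z^2)\varphi\le4.19,\qquad \frac{\beta\varphi^2}Q\le0.407 .
\end{equation}

\subsection{Location of the minimizers}

\begin{lemma}\label{lem:loc}
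Every minimizer of $\Delta$ is smaller than $\eps_{RS}$.
\end{lemma}

\begin{proof}
Suppose that $\eps\ge\eps_{RS}$ is a minimizer. Take $\eps_n\uparrow\eps$ and supporting functions $B_n$ at $\eps_n$. Then
\[
B_n(\eps)\le\Delta(\eps)\le\Delta(\eps_n)=B_n(\eps_n).
\]
Since $B_n''\ge-C$, this gives $\limsup_n(B_n)'_+(\eps_n)\le0$. If $\eps>1/2$, this is impossible, because there $W$ is nonincreasing and $h\ge\Delta/\rho$ is bounded away from zero. So $\eps\le1/2$. Let $\omega$ be a limit point of the values $\omega_n$ at the points of contact. By \eqref{Bprime} and \eqref{Hlow}, at $\eps$ we have
\begin{equation}\label{contra}
s\omega>\max\{1-\kappa,\;1-2\kappa(1-\omega)\}.
\end{equation}

By \eqref{side}, $s\le1$. We claim that $s/2\le1-\kappa$. This is clear if $\kappa\le1/2$. In general $\rho\ge4\beta\eps$ gives $\kappa^2\le\beta\varphi^2/Q<1$. Minimality gives
\[
\sqrt\rho\,(1-\kappa)=\Delta_{RS}(\eps)\le\Delta(\eps)\le\Delta(0)=\sigma .
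\]
Squaring, we get $4\beta\eps\le\rho\kappa(2-\kappa)$, that is,
\[
\frac\kappa{2-\kappa}\le\frac{\beta\varphi^2}Q\le0.407 .
\]
Hence $\kappa\le0.58$. For $\kappa\in[1/2,0.58]$ we have $\kappa(1-\kappa)\ge0.2436>\beta z\varphi=\kappa s/2$, which proves the claim.

If $\omega\le1/2$, the claim gives $s\omega\le1-\kappa$. If $\omega\ge1/2$, then $s\omega\le1-2\kappa(1-\omega)$, since this linear inequality holds at $\omega=1/2$ and at $\omega=1$. Both cases contradict \eqref{contra}.
\end{proof}

\subsection{Absence of local maxima}

\begin{lemma}\label{lem:max}
$\Delta$ has no local maximum, strict or not, in $(0,\eps_{RS})$.
\end{lemma}

\begin{proof}
Suppose that $\eps$ is one. Then a supporting function $B$ at $\eps$ also has a local maximum there. Since $B''\ge-C$, it is differentiable at $\eps$ with derivative zero. By \eqref{Bprime}, $h=za$ at $\eps$, and so $\omega\ge H/s$. Put
\[
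c=4\beta z\varphi=2\kappa s,\qquad \ell=2\beta z^3\varphi .
\]
We have $c<1<s$, and \eqref{Hlow} gives $H\ge1-(c/s)(1-H/s)$. Therefore
\begin{equation}\label{Hs}
Hs^2\ge\frac{s^3(s-c)}{s^2-c}.
\end{equation}

We claim that the right side exceeds $\ell$. Write $s=1+x$, $u=1-c$ and $v=1-\ell$. Expanding and dropping nonnegative terms,
\[
s^3(s-c)-\ell(s^2-c)\ge uv+(3u+2v-1)x+2x^2 .
\]
By \eqref{num}, $u\ge0.032$, $v\ge0.074$ and $3u+2v\ge0.81$. The last bound forces $u\ge0.15$ or $v\ge0.18$, so $uv\ge0.0057$. The polynomial $0.0057-0.19x+2x^2$ has negative discriminant, and the claim follows.

Now $dz/d\eps=-1/\varphi$ and $dh/d\eps\ge-2\beta\rho^{-3/2}$. Hence, almost everywhere near $\eps$,
\[
\frac d{d\eps}\ln\frac hz\ge\frac1{z\varphi}\Big(1-\frac\ell{Hs^2}\Big).
\]
The right side is continuous, and it is positive at $\eps$ by \eqref{Hs} and the claim. So $h/z$ is strictly increasing near $\eps$, while $a$ is nonincreasing. By \eqref{Bprime}, $B'_+>0$ immediately to the right of $\eps$. This contradicts the local maximum.
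\end{proof}

\subsection{End of proof}

If $\Delta$ had two minimizers, both would lie in $[0,\eps_{RS})$ by Lemma \ref{lem:loc}. The maximum of $\Delta$ over the interval between them would be attained at an interior point, which Lemma \ref{lem:max} excludes. So the minimizer is unique. Convergence in probability follows from Theorem \ref{thm:profile}, and convergence in mean follows because the BER is bounded. \qed

\section{Proof of the free energy formula: Theorem \ref{thm:free}}\label{sec:free}

In this section $S$ is Gaussian, and we prove the convergence of $\bE f_K(k)$. The facts (F1)--(F4) on Ruelle cascades are stated in Appendix \ref{app:tools}.

\subsection{Preliminaries}\label{sec:prelim}

We may take $x^0=(1,\dots,1)$. Then $r(x)=Gv(x)$, where $G=(S,n)$ is a standard Gaussian matrix and
\[
v(x)=\big(N^{-1/2}(x^0-x),\,\sigma\big)\in\bR^{K+1}.
\]
On $\Sigma_k$ we have $\|v\|^2=\sigma^2+4k/N$. In this section $\rho$ denotes this number. The overlap $q(x,x')=v(x)\cdot v(x')$ lies in $[0,\rho]$.

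Let $\langle\cdot\rangle$ be the Gibbs average and $\langle\cdot\rangle_{-i}$ the average with chip $i$ removed. By Jensen's inequality, adding chip $i$ changes $T\ln Z_k$ by an amount in $[-\frac12\langle r_i^2\rangle_{-i},0]$. The Efron--Stein inequality therefore gives
\begin{equation}\label{var}
\mathrm{Var}(\ln Z_k)\le CN .
\end{equation}
The weight $e^{-r_i^2/2T}$ decreases with $|r_i|$, so
\begin{equation}\label{moments}
\langle|r_i|^m\rangle\le\langle|r_i|^m\rangle_{-i},\qquad m\ge1,
\end{equation}
and the right side has bounded expectation. Neither \eqref{var} nor \eqref{moments} uses that $S$ is Gaussian.

We also need continuity in the parameters: if each of $K,N,k$ changes by at most $\delta N$, with $\delta$ small, then
\begin{equation}\label{cont}
\bE f_K(k)\text{ changes by at most }C\sqrt\delta+o(1).
\end{equation}
To see this, pad the shorter vectors with ones. Each of the two sets of candidates can then be mapped into the other by changing at most $3\delta N$ bits. Such a map is at most $e^{C\sqrt\delta N}$ to one, and it changes $\|r\|^2$ by at most $C\sqrt\delta\|G\|_{op}^2$. The same bound holds for the change in the factor $N^{-1/2}$. Finally, each extra chip changes $T\bE\ln Z_k$ by at most $\rho/2$.

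Two decoupled problems will occur. The first concerns one chip. For an order parameter $\nu$ on $[0,\rho]$ let $D(t)=1+\int_t^\rho\nu$. The Parisi equation with terminal function $-y^2/2$ has the solution $-y^2/2D(t)-\frac12\int_t^\rho D^{-1}$. Hence
\begin{equation}\label{chip}
\sE_\nu[-y^2/2]=-\frac12\int_0^\rho\frac{dt}{D(t)}.
\end{equation}
The second concerns the users, and is proved in Appendix \ref{app:block}.

\begin{lemma}\label{lem:block}
Let $0<k<L$ and $F_{L,k}(y)=T\ln\sum_ue^{u\cdot y/T}$, where the sum is over $u\in\{0,2\}^L$ with $k$ nonzero entries. Then
\[
-\delta_L\le\frac1L\sE_\gamma F_{L,k}-W_\gamma^T(k/L)-\frac{2k}L\Gamma(p)\le0,
\]
where $\delta_L\to0$ uniformly over $k$ and over $\gamma\le1/T$ with $p$ bounded.
\end{lemma}

\subsection{An inequality between order parameters}

\begin{lemma}\label{lem:key}
Let $\nu,\gamma\le1/T$ be order parameters on $[0,\rho]$ and $[0,p]$. Let $U\in[0,\rho]$ and $V\in[0,p]$ be random variables, coupled in any way, with distribution functions $T\nu$ on $[0,\rho)$ and $T\gamma$ on $[0,p)$. Then
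\[
\int_0^\rho\frac{dt}{D(t)}+\frac1T\bE[(\rho-U)V]+p\ge2R_\gamma(\rho).
\]
\end{lemma}

\begin{proof}
The left side is smallest for the monotone coupling. We describe this coupling by a piecewise linear, coordinatewise nondecreasing path $(t,s,m)$ from $(0,0,0)$ to $(\rho,p,1/T)$. One coordinate moves at a time, with $m=\nu(t)$ while $t$ moves and $m=\gamma(s)$ while $s$ moves. Then $T^{-1}\bE[(\rho-U)V]=\int(\rho-t)s\,dm$.

Put $h=1/D(0)$ and $\mu=h+\Gamma(s)$. Along the path $dD=-m\,dt$ and $d\mu=m\,ds$, so
\[
d\big[sD-sm(\rho-t)+(\rho-t)\mu\big]=D\,ds-\mu\,dt-(\rho-t)s\,dm .
\]
The bracket runs from $h\rho$ to $p$. Consequently
\[
\int\frac{dt}D+\int(\rho-t)s\,dm+p-h\rho-\int\frac{ds}\mu
=\int(\mu D-1)\Big(\frac{ds}\mu-\frac{dt}D\Big).
\]
While $m=0$ we have $\mu D=1$. Afterwards the integrand equals $m^{-1}d\psi(\mu D)$, where $\psi(w)=w-1-\ln w\ge0$. Since $\psi(\mu D)$ starts at zero and $1/m$ is nonincreasing, summation by parts shows that the integral is nonnegative.
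\end{proof}

\subsection{Upper bound}

Fix $\gamma\le1/T$ on $[0,p]$ and its cascade $(w_\alpha)$. Let $Y_\alpha\in\bR^{K+1}$ consist of independent copies of the cascade field. Let $\mathfrak h$ be the perturbation of (F3), which changes expected log-partition functions by $O(N^{3/4})$. Define
\[
A(j,\theta)=T\,\bE\ln\sum_\alpha w_\alpha\sum_{x\in\Sigma_k}
\exp\Big(\mathfrak h(x)-\frac1{2T}\sum_{i\le j}r_i(x)^2+\frac{\sqrt\theta}TY_\alpha\cdot v(x)\Big),
\]
where $G$ is given as many rows as needed. As in interpolations for diluted models \cite{FL}, we add chips at the times of a Poisson process. Let $J_\tau$ be Poisson with mean $\tau$, and put $\phi(\tau)=\bE A(J_\tau,N-\tau)$. Then $\phi(N)=N\bE f_K(k)+o(N)$. At $\tau=0$ the last coordinate of $v$ contributes $N\sigma^2\Gamma(p)/2$. So (F1) and Lemma \ref{lem:block} give
\begin{equation}\label{phi0}
\phi(0)\le N\Big(\beta W_\gamma^T(\eps)+\frac\rho2\Gamma(p)\Big)+o(N).
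\end{equation}

The derivative $\phi'(\tau)$ is the mean of $A(j+1,\theta)-A(j,\theta)-\partial_\theta A(j,\theta)$. This quantity is bounded, so we may assume $j\le2N$. For two replicas let $U=q(x^1,x^2)$ and $V=p_{\alpha^1\wedge\alpha^2}$. By (F2), $V$ has distribution function $T\gamma$. Gaussian integration by parts gives
\[
\partial_\theta A=\frac1{2T}\big(\rho p-\bE\langle UV\rangle\big)
=\frac\rho2\Gamma(p)+\frac1{2T}\bE\langle(\rho-U)V\rangle .
\]

The logarithm in $A$ has variance $O(N)$. This follows from the proof of \eqref{var} for the chips, from Gaussian concentration for the fields, and from (F2) for the weights. So by (F3) the overlaps $q(x^l,x^{l'})$ are close in law to those of a cascade with some order parameter $\nu$ on $[0,\rho]$. The residual of the new chip is a Gaussian field with covariance $q$, independent of the Gibbs measure. By (F4), (F1) and \eqref{chip},
\[
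A(j+1,\theta)-A(j,\theta)=T\,\bE\ln\langle e^{-r_{j+1}^2/2T}\rangle=-\frac12\int_0^\rho\frac{dt}{D}+o(1).
\]
The truncation needed for (F4) is justified by $0\le-T\ln\langle e^{-r^2/2T}\rangle\le\frac12\langle r^2\rangle$. Here we have worked conditionally on the parameters of the perturbation, and the errors tend to zero in mean. They are uniform in $(j,\theta)$, because (F3) applies to every sequence of such pairs.

Lemma \ref{lem:key} now gives
\[
\phi'(\tau)\le-\frac\rho2\Gamma(p)-R_\gamma(\rho)+\frac p2+o(1).
\]
Integrating and adding \eqref{phi0}, we obtain $\limsup\bE f_K(k)\le\cP(\gamma)$.

\subsection{Lower bound}\label{sec:lower}

Fix integers $N_0$ and $0<k_0<K_0$, and consider the sizes $(K,N,k)=j(K_0,N_0,k_0)$. They all have the same $\rho=\sigma^2+4k_0/N_0$. Let $L_j=T\bE\ln Z_k$, with the perturbation $\mathfrak h$ included. We bound $L_{j+1}-L_j$ from below.

\subsubsection{Adding one block}

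In the system $j+1$ keep only the candidates $(x,x')$ with $k$ errors among the old users and $k_0$ among the new ones. Let $N'=N+N_0$, and let $v_0$ be the map $v$ for the system $j=1$. The vectors
\[
\big(\sqrt{N/N'}\,v(x),\ \sqrt{N_0/N'}\,v_0(x')\big)
\]
have the same inner products as the vectors of the system $j+1$, so we may use them instead.

The old chips then have residual $\sqrt{N/N'}\,r(x)+\sqrt{N_0/N'}\,G'v_0(x')$, with $G'$ an independent Gaussian matrix. Put
\[
P(x,\tilde x)=\frac{r(x)\cdot r(\tilde x)}N,\qquad Y(x)=-N^{-1/2}G'^{\,t}r(x).
\]
Given $G$, the coordinates of $Y$ are independent Gaussian fields with covariance $P$. The squared norm of the old residual is
\[
\|r(x)\|^2-N_0P(x,x)-2\sqrt{N_0}\,Y(x)\cdot v_0(x')+N_0\rho+o(1).
\]
For a new chip we use $(a+b)^2\le(1+\eta)a^2+(1+\eta^{-1})b^2$ with $\eta=N^{-1/2}$. Its squared residual is then at most $g_i(x)^2+o(1)$, where the $g_i$ are independent Gaussian fields with covariance $(1+\eta)q$. In both estimates, the maximum of the error over all candidates tends to zero in mean.

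The covariances of the old and new perturbations differ by $O(N^{-1/4})$. By Gaussian interpolation they can be exchanged at a cost $o(1)$. Thus
\begin{multline}\label{cavity}
L_{j+1}-L_j\ge T\,\bE\ln\Big\langle\exp\frac1{2T}\Big(N_0P(x,x)-N_0\rho-\sum_{i\le N_0}g_i(x)^2\Big)\\
\times\sum_{x'}e^{\sqrt{N_0}\,Y(x)\cdot v_0(x')/T}\Big\rangle-o(1),
\end{multline}
where $\langle\cdot\rangle$ is the perturbed Gibbs average of the system $j$.

\subsubsection{The overlap of the residuals}

Remove chips $1$ and $2$ from the system $j$. By (F3), its overlaps are close in law to those of a cascade with an order parameter $\nu$ on $[0,\rho]$. Restoring the two chips tilts the measure by $e^{-(r_1^2+r_2^2)/2T}$. By (F4) and (F2), the overlaps remain close in law to those of the same cascade. Put
\[
\pi(t)=\int_0^tD^{-2},\qquad p=\pi(\rho).
\]
With subscripts denoting replicas, we claim that
\begin{equation}\label{sync}
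\bE\langle(P_{12}-\pi(q_{12}))^2\rangle\to0,\qquad\bE\langle(P_{11}-p)^2\rangle\to0 .
\end{equation}

By symmetry between the chips and \eqref{moments}, the first quantity equals
\[
\bE\Big\langle\prod_{i=1,2}\big(r_i(x^1)r_i(x^2)-\pi(q_{12})\big)\Big\rangle+O(1/N).
\]
By (F4) we may compute this in the tilted cascade. Indeed, the functions $\pi$ are all $1$-Lipschitz, \eqref{moments} gives uniform integrability, and the logarithm of the normalizing factor is bounded in $L^1$.

By (F2), the two chips are then independent given $q_{12}=t$. For each chip the two replicas follow the diffusion $dX=-\nu X D^{-1}dt+dB$ from $0$, together up to time $t$ and independently afterwards. We have $d(X/D)=dB/D$ and $D(\rho)=1$. Hence the product of the two endpoints has mean $\pi(t)$, and the square of one endpoint has mean $p$. This proves the first limit in \eqref{sync}. The second follows in the same way with a single replica.

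\subsubsection{End of proof}

Define $\gamma$ on $[0,p]$ by $\gamma(\pi(t))=\nu(t)$. We have $|P|\le\rho\|G\|_{op}^2/N$, which is bounded outside an event of exponentially small probability. The logarithm in \eqref{cavity} is bounded in $L^2$, so this event can be ignored. By \eqref{sync} and (F4), we may evaluate \eqref{cavity} on the cascade, where $g_i$ has order parameter $\nu$ and $Y$ has order parameter $\gamma$. Then (F1), \eqref{chip} and Lemma \ref{lem:block} show that its right side, divided by $N_0$, is at least
\begin{equation}\label{value}
\frac{p-\rho}2-\frac12\int_0^\rho\frac{dt}D+\frac\rho2\Gamma(p)
+\frac{K_0}{N_0}\big(W^T_\gamma(k_0/K_0)-\delta_{K_0}\big)-o(1).
\end{equation}

Let $h=1/D(0)$ and $\mu=h+\Gamma$. Since $d(1/D)=\nu\,d\pi$, we have $\mu(\pi(t))=1/D(t)$. Therefore
\[
h+\Gamma(p)=1,\qquad\int_0^p\frac{ds}{\mu^2}=\rho,\qquad\int_0^p\frac{ds}\mu=\int_0^\rho\frac{dt}D .
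\]
The second identity says that $h$ is the minimizer in \eqref{R}. So the first three terms of \eqref{value} add up to $p/2-R_\gamma(\rho)$. Also $\mu$ is convex, so $\mu(s)\le h+(1-h)s/p$, and the second identity gives $\rho\ge p/h$. Thus
\begin{equation}\label{class}
\gamma\le1/T,\qquad p\le\rho,\qquad 2R'_\gamma(\rho)\ge p/\rho .
\end{equation}

Let $\cP_0$ be the functional $\cP$ with parameters $(K_0/N_0,k_0/K_0)$. We average over the perturbation and sum over $j$. This bounds $\liminf_j L_j/jN_0$ from below by the infimum of $\cP_0$ over \eqref{class}, minus $\delta_{K_0}K_0/N_0$.

Finally let $K_0\to\infty$ with $K_0/N_0\to\beta$ and $k_0/K_0\to\eps$. For bounded $p$ the functions $R_\gamma$ and $W_\gamma^T$ are concave and locally uniformly bounded, so $\cP_0-\cP\to0$ uniformly. By \eqref{cont}, $\liminf\bE f_K(k)\ge\inf\cP$. This matches the upper bound. The argument also shows that the infimum is approached by order parameters that satisfy \eqref{class} at values of $\rho$ tending to $\rho(\eps)$.

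\section{Proof of concentration and independence from the spreading distribution: Theorem \ref{thm:profile}}\label{sec:conc}

We first finish the proof of Theorem \ref{thm:free} by Lindeberg's method, as in \cite{KMo}. Condition on $x^0$ and replace the entries of $S$ by Gaussians one at a time. The third derivative of $\ln Z_k$ in an entry of row $i$ is at most $CN^{-3/2}\langle1+|r_i|^3\rangle$ in absolute value. By \eqref{moments}, when that entry equals $t$ the mean of this bound is at most $CN^{-3/2}(1+|t|^3)$. The first two moments match, so the $KN$ replacements change $\bE\ln Z_k$ by $O(\sqrt N)$. Together with \eqref{var}, this proves Theorem \ref{thm:free}.

Next we let $T\to0$. We have
\[
0\le f_K(k)+\tfrac12d_K(k)^2\le\frac KNT\ln2,\qquad0\le W^T_\gamma-W_\gamma\le T\ln2 .
\]
For $\gamma$ on $[0,p]$ define $\hat\gamma(s)=\sqrt p\,\gamma(ps)$ on $[0,1]$. By scaling, $R_\gamma=\sqrt p\,R_{\hat\gamma}$ and $W_\gamma=\sqrt p\,W_{\hat\gamma}$. So when $k/K\to\eps\in(0,1)$, in probability,
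\begin{equation}\label{zero}
\tfrac12d_K(k)^2\to\sup_{p,\hat\gamma}\Big\{\sqrt p\,(R_{\hat\gamma}-\beta W_{\hat\gamma})-\frac p2\Big\}=\tfrac12\max\{\Delta(\eps),0\}^2 .
\end{equation}
For Gaussian spreading, $\bP(\|Gv\|^2\le\delta\|v\|^2N)\le(e\delta)^{N/2}$. A union bound over $2^K$ candidates gives $\Delta\ge2^{-\beta}\sqrt{\rho/e}$. Hence $d_K(k)\to\Delta(\eps)$.

By Lemma \ref{lem:shape}(a),(b), the functions in \eqref{Delta} are equicontinuous on $[0,1]$, so $\Delta$ is continuous. Moreover
\[
|d_K(k)-d_K(k')|\le2N^{-1}\|S\|_{op}\sqrt{|k-k'|},
\]
and $\|S\|_{op}\le C\sqrt N$ with probability tending to one. Convergence on finite grids of values of $\eps$ therefore implies uniform convergence.

It remains to prove \eqref{slope}. Take $T_n\to0$ and the nearly optimal order parameters found in Section \ref{sec:lower}. They give a maximizing sequence $(p_n,\hat\gamma_n)$ in \eqref{zero}, with
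\[
2R'_{\hat\gamma_n}(\rho_n)\ge\sqrt{p_n}/\rho_n,\qquad\rho_n\to\rho(\eps).
\]
Along any maximizing sequence in \eqref{zero}, both $\sqrt{p_n}$ and $R_{\hat\gamma_n}-\beta W_{\hat\gamma_n}$ tend to $\Delta(\eps)$. The derivatives $R'_{\hat\gamma_n}$ are locally uniformly Lipschitz by Lemma \ref{lem:shape}(a), and \eqref{slope} follows. \qed

\section{Extensions}\label{sec:ext}

\subsection{Overloaded systems}

\begin{theorem}\label{thm:over}
For every $\beta>1$ there is $\sigma_0(\beta)>0$ such that the conclusions of Theorem \ref{thm:ber} hold for $0<\sigma\le\sigma_0(\beta)$.
\end{theorem}

\begin{proof}
The four left sides in \eqref{num} tend to zero as $z\to\infty$. So \eqref{num} holds for $\eps\le\eps_0$, where $\eps_0<1/2$ depends only on $\beta$. For small $\sigma$ it follows that $\eps_{RS}<\eps_0$ and that \eqref{side} holds on $(0,\eps_0]$. A minimizer satisfies $2^{-\beta}\sqrt{\rho/e}\le\Delta\le\sigma$, so for small $\sigma$ it lies in $[0,\eps_0)$. The proofs of Lemmas \ref{lem:loc} and \ref{lem:max} apply without change.
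\end{proof}

\subsection{Approximate ML detectors}

Suppose that a detector returns $\tilde x$ with $N^{-1/2}(\|r(\tilde x)\|-\|r(\hat x)\|)\to0$ in probability. By the uniform convergence in Theorem \ref{thm:profile}, its error fraction asymptotically minimizes $\Delta$. Under the hypotheses of Theorem \ref{thm:ber} or Theorem \ref{thm:over}, its BER therefore also tends to $\eps_*$.

\section{Concluding remarks}

For $\beta\le1$ we have determined the large-system BER of the ML detector at every noise level, and shown that the replica symmetric formula always overestimates it. The answer is variational, and we have not evaluated the size of the gap numerically.

For $\beta>1$ and $\sigma>\sigma_0(\beta)$, we prove only that the BER concentrates on the minimizers of $\Delta$. A first order transition is expected at large loads, so uniqueness should fail at some noise level. It remains open to show that such levels are isolated. We also leave open the BER of bitwise detectors with a mismatched temperature $T>0$, which depends on the Gibbs measure and not only on its free energy.

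\appendix

\section{Probabilistic tools}\label{app:tools}

For Lipschitz $F$ one has the control representation \cite{BD,AC}
\begin{equation}\label{control}
\sE_\gamma F=\sup_b\,\bE\Big[F\Big(B_p+\int_0^p\gamma b\,ds\Big)-\frac12\int_0^p\gamma\|b\|^2ds\Big],
\end{equation}
where $B$ is a Brownian motion and $b$ is bounded and progressively measurable. For smooth $F$ the optimum is $b=\nabla\Phi(s,X_s)$, where $dX=\gamma\nabla\Phi(s,X)\,ds+dB$, and this $b$ is a martingale.

A finite Ruelle cascade is a family of random weights $w_\alpha$ on the leaves of a tree of depth $r$. We write $\alpha\wedge\alpha'$ for the depth of the last common ancestor of two leaves. Every order parameter $\gamma\le1/T$ on $[0,p]$ corresponds to a cascade with values $0\le p_0\le\dots\le p_r\le p$. The correspondence is that, for two leaves sampled from the weights, $p_{\alpha^1\wedge\alpha^2}$ has distribution function $T\gamma$ on $[0,p)$. The \emph{cascade field} is a centered Gaussian field with covariance $p_{\alpha\wedge\alpha'}$, plus a Gaussian of variance $p-p_r$ that is integrated inside the partition function. We use the following facts from \cite[Chapters 1--4]{Pan} and \cite{PT}.

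\medskip\noindent{\bf (F1) Recursion.} If the coordinates of $Y_\alpha$ are independent cascade fields, then $T\bE\ln\sum_\alpha w_\alpha e^{F(Y_\alpha)/T}=\sE_\gamma F$. For a sum of functions of independent fields on the same cascade, the left side is additive.

\medskip\noindent{\bf (F2) Invariance.} Let $U_\alpha$ be a fixed function of i.i.d.\ marks along the path to $\alpha$, with $\bE e^{U_\alpha}<\infty$. Given the mark at the root, the variance of $\ln\sum_\alpha w_\alpha e^{U_\alpha}$ is bounded by a constant that depends only on the cascade. Tilting the weights by $e^{U_\alpha}$ does not change the law of the array $(\alpha^l\wedge\alpha^{l'})$. Suppose that $U_\alpha=F(Y_\alpha)/T$ and condition on $p_{\alpha^1\wedge\alpha^2}=t$. Then the two sampled fields are distributed as the endpoints of two copies of the diffusion $X$ above, started at $0$, which coincide up to time $t$ and evolve independently afterwards.

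\medskip\noindent{\bf (F3) Approximation by cascades.} Consider random finite measures on countable sets of vectors of squared norm $\rho$, with overlaps $q\in[0,\rho]$. Let $\mathfrak h$ be an independent centered Gaussian field with covariance
\[
N^{3/4}\sum_{l\ge1}4^{-l}\xi_l^2(q/\rho)^l .
\]
Suppose that after tilting by $e^{\mathfrak h}$ the log-partition function has variance $O(N)$, uniformly in $\xi\in[0,3]^{\mathbb N}$. Take the $\xi_l$ independent and uniform on $[1,2]$. Then there are finite cascades with values in $[0,\rho]$, depending on $N$ and $\xi$, with the following property. The distance, in a metric for weak convergence, between the law of the off-diagonal overlap array of the tilted measure and that of the cascade tends to zero in probability. This combines the Ghirlanda--Guerra identities, ultrametricity, and the density of cascades among the arrays that satisfy those identities.

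\medskip\noindent{\bf (F4) Continuity.} Consider a random probability measure and, conditionally on it, finitely many independent centered Gaussian fields with bounded covariances. Take averages over finitely many replicas of bounded continuous functions of the fields and the covariances. The expectation of a bounded continuous function of such averages depends only on the joint law of the covariance arrays of i.i.d.\ replicas, diagonals included. The dependence is uniformly continuous.

\section{Proof of Lemma \ref{lem:shape}(c)}\label{app:conc}

The argument is a maximum principle in Gaussian quantile coordinates, in the spirit of Borell's proof of Ehrhard's inequality \cite{Borell}. Replace the terminal function $|x|$ by $\bE|x+\sqrt\eta Z|$. This changes $W_\gamma$ by at most $\sqrt\eta$, so it is enough to treat $\eta>0$.

Use the backward time $\tau=1-s$, and let primes denote derivatives in $x$. The function $u=\Phi'$ is odd and increasing, takes values in $(-1,1)$, and has bounded derivatives in $x$. It solves $\partial_\tau u=\frac12u''+\gamma uu'$. Write $u=1-2Q(\zeta)$. Then
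\[
\partial_\tau\zeta=\tfrac12\zeta''-\tfrac12\zeta\zeta'^2+\gamma u\zeta',\qquad\zeta|_{\tau=0}=x/\sqrt\eta .
\]
We show that $j=\zeta''\le0$ for $x\ge0$. Differentiating twice gives
\begin{equation}\label{jeq}
\partial_\tau j=\tfrac12j''+(\gamma u-\zeta\zeta')j'+\big(3\gamma u'-\tfrac52\zeta'^2-\zeta j\big)j-\gamma u'\zeta\zeta'^2 .
\end{equation}
Also $j=0$ at $\tau=0$ and at $x=0$.

We first check that $|j|\le Ce^{Cx}$. By the martingale property in Appendix \ref{app:tools},
\[
1-u=2\,\bE Q(X/\sqrt\eta),
\]
where $X$ is the endpoint of the diffusion started from $x$. We have $|X-x-B_\tau|\le\Gamma(1)$. The drift has bounded derivatives, so the first two derivatives of $X$ in $x$ are bounded. It follows that $0\le\zeta\le(x+\Gamma(1))/\sqrt{\tau+\eta}$ and
\[
|u'|+|u''|\le C\,\bE\big[(1+|X|)\varphi(X/\sqrt\eta)\big]\le\exp\Big(-\frac{x^2}{2(\tau+\eta)}+C(1+x)\Big).
\]
The growth bound now follows from $\zeta'=u'/2\varphi(\zeta)$ and $j=u''/2\varphi(\zeta)+\zeta\zeta'^2$.

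Let $\lambda=C+1$, $\delta>0$, and $M>\lambda^2/2+\gamma(1)(\lambda+3\sup u')$. Suppose that $j$ reaches the barrier $\delta e^{M\tau+\lambda x}$. By the growth bound there is a first point of contact, and it has $\tau,x>0$. At that point
\[
j>0,\qquad j'=\lambda j,\qquad j''\le\lambda^2j,
\]
and the left derivative in $\tau$ is at least $Mj$. Since $\zeta,\zeta',u'\ge0$, this contradicts \eqref{jeq}. Letting $\delta\to0$ gives $j\le0$.

So at $\tau=1$ the function $\zeta$ is concave on $[0,\infty)$ with $\zeta(0)=0$, and $x/\zeta(x)$ is nondecreasing. For $\eps<1/2$ the minimizer $h$ in \eqref{W} solves $\zeta(h)=z(\eps)$. Since $W'_\gamma=2h$ and $W_0'=2z$, the ratio $W'_\gamma/W'_0=h/\zeta(h)$ is nonincreasing in $\eps$. This is the claim. \qed

\section{Proof of Lemma \ref{lem:block}}\label{app:block}

Put $\eps=k/L$ and $f(y)=T\ln(1+e^{2y/T})=y+T\ln2\cosh(y/T)$. Shifting the control by $1$ in \eqref{control} gives, with $h=\lambda-\Gamma(p)$,
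\[
\sE_\gamma f(\cdot-\lambda)+2\eps\lambda
=\sE_\gamma\Big[T\ln2\cosh\frac{h+\cdot}T\Big]-(1-2\eps)h-\frac{\Gamma(p)}2+2\eps\Gamma(p).
\]
The minimum over $\lambda$ is $W^T_\gamma(\eps)+2\eps\Gamma(p)$. The upper bound follows from $F_{L,k}(y)\le\sum_if(y_i-\lambda)+2k\lambda$.

For the lower bound take the minimizing $\lambda$. In each coordinate use an independent copy of the optimal control for $f(\cdot-\lambda)$, and call the endpoints $X_i$. Their second moments are uniformly bounded. Given $X$, draw independent $u_i\in\{0,2\}$ with means $f'(X_i-\lambda)$. Stationarity in $\lambda$ gives $\bE u_i=2\eps$. With $\mathsf H$ denoting entropy,
\[
\sum_i\bE f(X_i-\lambda)+2k\lambda=\bE[u\cdot X]+T\,\mathsf H(u\mid X).
\]
Change as few coordinates of $u$ as possible to obtain a vector $\tilde u$ with exactly $k$ nonzero entries. On average at most $\sqrt L$ coordinates change. Hence $\bE|(u-\tilde u)\cdot X|=O(L^{3/4})$ by the Cauchy--Schwarz inequality, and $\mathsf H(u\mid\tilde u)=O(\sqrt L\ln L)$. The Gibbs variational principle gives
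\[
\bE F_{L,k}(X)\ge\bE[\tilde u\cdot X]+T\,\mathsf H(\tilde u\mid X)\ge\sum_i\bE f(X_i-\lambda)+2k\lambda-O(L^{3/4}).
\]
Subtracting the cost of the controls and using \eqref{control} completes the proof. \qed

\section{Proof of inequalities \eqref{num}}\label{app:num}

It is enough to take $\beta=1$. The functions $z\varphi$, $2z^3\varphi$ and $4z(3+z^2)\varphi$ are maximal at $z=1$, $z=\sqrt3$ and $z=3^{1/4}$. Their maxima are $0.2419\ldots$, $0.9250\ldots$ and $4.180\ldots$

The derivative of $\varphi^2/Q$ has the sign of $1-2zQ/\varphi$, and $zQ/\varphi=\int_0^\infty e^{-y-y^2/2z^2}dy$ is increasing. So the maximum is at the point where $2zQ=\varphi$, and it equals $2z\varphi$ there. At $z=0.615$ one has $Q>0.2692$ and $\varphi<0.3303$, so $2zQ>\varphi$ and the maximizer is below $0.615$. Since $z\varphi$ increases on $[0,1]$, the maximum is less than $2\cdot0.615\cdot0.3303<0.407$. \qed

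\end{document}
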